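\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\!\restriction\!}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{L\'evy and quantitative Ramsey properties of Fr\'echet spaces}
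\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawach and L\'opez-Abad proved that the two separable Fr\'echet spaces of almost universal disposition, graded and non-graded, have extremely amenable isometry groups. We show that these groups, and the isometry group of the Gurarij space, are L\'evy groups, with the concentration taking place on finite subgroups. We also estimate the dimension needed in the underlying approximate Ramsey property. For $r$ colours, error $\eps$ and copies of an $m$-dimensional normed space, the worst-case dimension lies between $e^{cm/\eps}\log r$ and $(1/\eps)^{Cm/\eps}\log r$. The same holds for any fixed finite number of seminorms. For infinitely many seminorms we prove the Ramsey property with an error that is uniform over all of them, in dimension at most $(1/\eps)^{Cm^2/\eps}\log r$.
\end{abstract}

\maketitle

\section{Introduction}

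In 1966 Gurarij \cite{Gurarij} found a separable Banach space $\GG$ with the property that isometric embeddings of finite-dimensional spaces into $\GG$ extend, almost isometrically, to all larger finite-dimensional spaces. This property, called \emph{almost universal disposition}, determines $\GG$ up to isometry by a theorem of Lusky \cite{Lusky}; see also \cite{KS}. Bargetz, K\k{a}kol and Kubi\'s \cite{BKK} later obtained two counterparts of $\GG$ among Fr\'echet spaces with a distinguished sequence of seminorms. The first, $(\GG^\omega,(\|\cdot\|_n)_{n<\omega})$, is of almost universal disposition for finite-dimensional spaces with an increasing sequence of seminorms. The second, $(\GG^\omega,(\|\cdot\|'_n)_{n<\omega})$, plays the same role for arbitrary sequences.

The isometry groups of all three spaces are \emph{extremely amenable}, meaning that each of their continuous actions on a non-empty compact Hausdorff space fixes a point. For $\GG$ this is due to Barto\v{s}ov\'a, L\'opez-Abad, Lupini and Mbombo \cite{BLLM}, who deduced an \emph{approximate Ramsey property} of normed spaces from the Dual Ramsey Theorem \cite{GR} and then applied the Kechris--Pestov--Todor\v{c}evi\'c correspondence \cite{KPT,MT}. Kawach and L\'opez-Abad transferred this Ramsey property to spaces with finitely many seminorms, and so obtained the result for the two Fr\'echet spaces \cite[Proposition 4.7 and Theorem 4.8(1)]{KL}. These arguments produce no compact subgroups, and the estimates they give, such as those in the arXiv version of \cite{BLLM}, depend on Graham--Rothschild numbers.

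Many classical extremely amenable groups have a stronger property, isolated by Gromov and Milman \cite{GM}. A \emph{L\'evy group} is one that is approximated by a chain of compact subgroups whose Haar measures concentrate. The unitary group of $\ell_2$ is an example \cite{GM}, and so is the isometry group of the Urysohn space \cite{Pestov2}. The extremely amenable group $\mathrm{Aut}(\mathbb{Q},<)$ is not, as it has no non-trivial compact subgroups (see \cite{Pestov}). Melleray and Tsankov \cite{MT} showed that a concentration argument applies to classes that admit $\ell_1$-powers and have a weak extension property for partial automorphisms, and they noted that normed spaces meet the first condition. The exact extension property fails for finite-dimensional normed spaces, as Kurka and Malicki \cite{KM} have shown.

In this paper we prove an approximate and equivariant extension property, valid for any number of seminorms. We deduce that the isometry groups of $\GG$ and of both Fr\'echet spaces are L\'evy (Theorem \ref{levy}). To our knowledge this is new already for $\GG$. We then give a proof of the approximate Ramsey property that uses no Ramsey theorem. To stabilize $r$-colourings of the embeddings of a $d$-dimensional space on a copy of an $m$-dimensional space, with error $\eps$ in each of $\lambda\le\omega$ seminorms, dimension
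\[
\min\big\{\lambda\,(1/\eps)^{Cm/\eps},\ (1/\eps)^{Cdm/\eps}\big\}\,\log r
\]
is enough (Theorem \ref{upper}). Conversely, dimension $e^{cm/\eps}\log r$ can be necessary, for every $r\ge2$ (Theorem \ref{lower}). Thus, for fixed finite $\lambda$ and fixed small $\eps$, the optimal dimension is $e^{\Theta(m)}\log r$. Two gaps remain: a factor $\log(1/\eps)$ in the exponent and, for $\lambda=\omega$, the factor $d$. We do not treat the Hilbert and $L_p$ classes of \cite[Theorem 4.8(2),(3)]{KL}.

Several of our tools have earlier sources. Amalgamation with a small error goes back to \cite{KS} and is used for seminorms in \cite{BKK,KL}. Gluing structures along graphs without short cycles is a method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. The combination of residual finiteness and $\ell_1$-powers follows Pestov's treatment of the Urysohn space \cite{Pestov2}. Rounding functionals towards smaller norm, as in Lemma \ref{lists}, is a device from \cite{BLLM}. Our lower bound uses Hadamard matrices in the spirit of lower bounds for matrix rank \cite{Forster}, together with Pisier's regular ellipsoids \cite{Pisier}.

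Section 2 contains the gluing construction and the extension property for partial isometries. The L\'evy property is proved in Section 3. Section 4 gives the upper and lower bounds for the approximate Ramsey property, and Section 5 records what is left open.

\section{Extension properties of finite-dimensional Fr\'echet spaces}

Scalars are real and logarithms are natural. Our terminology follows \cite{KL}. A \emph{multi-seminormed space} of \emph{length} $\lambda$, where $1\le\lambda\le\omega$, is a vector space with seminorms $(\|\cdot\|_i)_{i<\lambda}$. It is \emph{graded} if the seminorms increase with $i$, \emph{separated} if their common kernel is $\{0\}$, and a \emph{Fr\'echet space} if it is separated and complete. Let $\M_\lambda$ be the class of finite-dimensional separated spaces of length $\lambda$, and let $\G_\lambda$ consist of its graded members. So $\M_1=\G_1$ is the class of finite-dimensional normed spaces. \emph{Throughout the paper $\K$ is one of the classes $\M_\lambda$, $\G_\lambda$, and the letter $i$ ranges over $\lambda$.}

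For a linear map $T:X\to Y$ put
\[
\|T\|:=\inf\{L\ge0:\|Tx\|_i\le L\|x\|_i\text{ for all $x\in X$ and all $i$}\}\in[0,\infty].
\]
We write $\Emb(X,Y)$ for the set of injective linear maps that preserve every seminorm, and call them \emph{embeddings}. A \emph{multi-isometry} is a surjective embedding. When $X,Y\in\K$, the maps with $\|T\|<\infty$ form a normed space of dimension at most $\dim X\cdot\dim Y$, whose unit ball contains $\Emb(X,Y)$.

The \emph{separated quotient} of a space is its quotient by the common kernel of the seminorms. Passing to it preserves embeddings of separated spaces, group actions by multi-isometries, and all seminorm estimates. For $W\in\K$ we let $\ell_1^N(W)\in\K$ be $W^N$ with the seminorms
\[
\|(w_1,\dots,w_N)\|_i=\frac1N\sum_{a=1}^N\|w_a\|_i.
\]
The diagonal map $W\to\ell_1^N(W)$ is an embedding.

Consider a finite graph in which every vertex $u$ carries a space $Y_u\in\K$. Suppose that every edge $e$, with ends $u$ and $v$, carries a space $X_e\in\K$ and embeddings $a_e:X_e\to Y_u$ and $b_e:X_e\to Y_v$. Given an integer $k\ge1$, let $\|\cdot\|_i'$ be the largest seminorm on $\bigoplus_uY_u$ such that
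\begin{equation}\label{constraints}
\|y\|_i'\le\|y\|_i\quad(y\in Y_u),\qquad \|a_ex-b_ex\|_i'\le\tfrac1k\|x\|_i\quad(x\in X_e)
\end{equation}
for all $u$ and $e$. These seminorms increase with $i$ if all the given spaces are graded. The separated quotient of the resulting space therefore belongs to $\K$, and we call it the \emph{$k$-gluing} of the graph. In computing girth, loops and double edges count as cycles.

\begin{lem}\label{glue}
If the graph has girth greater than $2k+1$, then the natural map of each $Y_u$ into the $k$-gluing is an embedding.
\end{lem}

\begin{proof}
Fix $i$, a vertex $u_0$ and $y\in Y_{u_0}$. We must show that $\|y\|_i'\ge\|y\|_i$. Choose a functional $\psi_{u_0}$ on $Y_{u_0}$ with $|\psi_{u_0}|\le\|\cdot\|_i$ and $\psi_{u_0}(y)=\|y\|_i$. The ball of radius $k$ around $u_0$ induces a tree. Moving outwards in this tree and using the Hahn--Banach theorem, we find functionals $\psi_u$ on $Y_u$ with $|\psi_u|\le\|\cdot\|_i$ such that $\psi_ua_e=\psi_vb_e$ along each of its edges. Set
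\[
\varphi_u=\Big(1-\frac{\dist(u,u_0)}k\Big)\psi_u
\]
inside the ball, and $\varphi_u=0$ outside. Along an edge of the tree the two coefficients differ by $1/k$. Both ends of any other edge are at distance at least $k$ from $u_0$, so both functionals vanish there. Hence, for $\varphi=\bigoplus_u\varphi_u$, the seminorm $|\varphi(\cdot)|$ satisfies \eqref{constraints}. It follows that $\|y\|_i'\ge\varphi(y)=\|y\|_i$.
\end{proof}

The next result says that partial isometries extend approximately to elements of a finite group. It also keeps a previously given finite group of isometries intact, which is what we need in order to build a chain.

\begin{prop}\label{eppa}
Let $W\subseteq V$ be in $\K$, and let a finite group $\Gamma$ act on $W$ by multi-isometries. Let $A_1,\dots,A_n$ be subspaces of $V$, let $f_j\in\Emb(A_j,V)$, and let $\eps>0$. Then there are $W'\in\K$, a finite group $Q\supseteq\Gamma$ acting on $W'$ by multi-isometries, elements $t_1,\dots,t_n\in Q$, and embeddings $\iota:W\to W'$ and $\kappa:V\to W'$ such that:
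\begin{enumerate}[(i)]
\item $\iota$ is $\Gamma$-equivariant;
\item $\|\kappa\rest W-\iota\|\le\eps$;
\item $\|t_j\kappa\rest A_j-\kappa f_j\|\le\eps$ for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $k\ge1/\eps$. Let $\Lambda$ be the free product of $\Gamma$ with the free group on $t_1,\dots,t_n$. It is virtually free, and so residually finite. Let $T$ be the graph with vertex set $\Lambda\sqcup\Lambda/\Gamma$ in which each $g\in\Lambda$ is joined to $g\Gamma$ and to $gt_1,\dots,gt_n$. By the normal form theorem for free products, $T$ is a tree. It is locally finite, and $\Lambda$ acts on it with finite stabilizers and two orbits of vertices.

Only finitely many elements of $\Lambda$ move one of the vertices $1$, $\Gamma$ by at most $2k+1$. Choose a normal subgroup $N$ of finite index that contains none of them except the identity. By normality, each non-trivial element of $N$ moves every vertex by more than $2k+1$. Thus $\Gamma$ embeds into $Q:=\Lambda/N$, and the quotient graph $N\backslash T$ has girth greater than $2k+1$. Its vertex set is $Q\sqcup Q/\Gamma$.

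At the vertex $q\in Q$ place a copy $\{[q,v]:v\in V\}$ of $V$. At the vertex $q\Gamma$ place the summand $q\otimes W$ of the induced representation $\R[Q]\otimes_{\R[\Gamma]}W$, with $\|q\otimes w\|_i=\|w\|_i$. This does not depend on the representative $q$, because $\Gamma$ acts by multi-isometries. The edge between $q\Gamma$ and $q$ carries $W$, with embeddings $w\mapsto q\otimes w$ and $w\mapsto[q,w]$. The edge between $qt_j$ and $q$ carries $A_j$, with embeddings $a\mapsto[qt_j,a]$ and $a\mapsto[q,f_ja]$.

Let $W'$ be the $k$-gluing. Left multiplication by $Q$ permutes the conditions \eqref{constraints}, so $Q$ acts on $W'$ by multi-isometries. By Lemma \ref{glue}, the maps $\iota(w)=1\otimes w$ and $\kappa(v)=[1,v]$ are embeddings. Now (i) holds because $\gamma\otimes w=1\otimes\gamma w$ for $\gamma\in\Gamma$, and (ii) and (iii) are instances of \eqref{constraints} with $q=1$.
\end{proof}

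\section{L\'evy groups of multi-isometries}

For a separable Fr\'echet space $E$, let $\Iso(E)$ be its group of multi-isometries with the topology of pointwise convergence. Multi-isometries are equicontinuous, so this topology is determined by any dense subset of $E$. In particular it is second countable.

\begin{defi}
Let $E$ be a separable Fr\'echet space of length $\lambda$, assumed graded if $\K=\G_\lambda$. We say that $E$ has the \emph{$\K$-extension property} if for every finite-dimensional $V\subseteq E$, every $W\in\K$, $\kappa\in\Emb(V,W)$, $\eps>0$ and $n<\omega$, there is $j\in\Emb(W,E)$ such that
\[
\|j\kappa v-v\|_i\le\eps\|v\|_i\qquad\text{for all $v\in V$ and $i\le n$.}
\]
\end{defi}

\begin{ex}\label{examples}
Suppose that every member of $\K$ embeds into $E$, and that embeddings of finite-dimensional subspaces of $E$ into $E$ can be approximated by elements of $\Iso(E)$. Then $E$ has the $\K$-extension property: embed $W$ in any way and correct by a multi-isometry. This applies to the following spaces.
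\begin{enumerate}[(1)]
\item The Gurarij space, with $\K=\M_1$ \cite{KS}.
\item The spaces $(\GG^\omega,(\|\cdot\|_n)_{n<\omega})$ and $(\GG^\omega,(\|\cdot\|'_n)_{n<\omega})$, with $\K=\G_\omega$ and $\K=\M_\omega$ respectively; see \cite[Sections 4 and 5]{BKK} and \cite[Example 3.6(1)]{KL}.
\item The Fra\"iss\'e limits of $\M_\lambda$ and $\G_\lambda$ for finite $\lambda$ \cite[Theorem 3.3]{KL}.
\end{enumerate}
\end{ex}

A topological group $G$ is a \emph{L\'evy group} if it has compact subgroups $K_1\subseteq K_2\subseteq\cdots$ with dense union whose normalized Haar measures $\mu_n$ satisfy the following condition. For every neighbourhood $O$ of the identity and all Borel sets $B_n\subseteq K_n$ with $\inf_n\mu_n(B_n)>0$, one has $\mu_n(K_n\cap OB_n)\to1$. Such groups are extremely amenable \cite{GM}.

We use concentration of measure in one form only. Let $U$ be a finite set and let $\mu$ be the uniform measure on $U^N$. For $B\subseteq U^N$, let $B_\delta$ be the set of points that differ from some point of $B$ in at most $\delta N$ coordinates. Then
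\begin{equation}\label{hamming}
\mu(B)\,\big(1-\mu(B_\delta)\big)\le e^{-\delta^2N}.
\end{equation}
This standard estimate follows by applying the bounded differences inequality \cite{McDiarmid} to both tails of the Hamming distance from $B$.

\begin{thm}\label{levy}
If $E$ has the $\K$-extension property, then $\Iso(E)$ is a L\'evy group. Moreover, the subgroups $K_n$ can be taken to be finite.
\end{thm}

\begin{proof}
Let $(x_n)$ be dense in $E$, and put $A_n=\mathrm{span}\{x_0,\dots,x_n\}$. Let $(g_n)$ list a countable dense subset of $\Iso(E)$, with each element repeated infinitely often. We construct spaces $W_n\in\K$, finite groups $\Gamma_n$ acting on $W_n$ by multi-isometries, and embeddings $j_n:W_n\to E$. Start with $W_0=\{0\}$ and the trivial group.

Given stage $n$, put $V_n=j_n(W_n)+A_n+g_n(A_n)\subseteq E$. Apply Proposition \ref{eppa} to $j_n(W_n)\subseteq V_n$, the group $\Gamma_n$, the map $g_n\rest A_n$ and $\eps=2^{-n}$. With the resulting $W'$ and $Q$, define
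\[
W_{n+1}=\ell_1^{n+1}(W'),\qquad\Gamma_{n+1}=Q^{n+1},
\]
with the coordinatewise action. Using $\iota$ and the diagonal maps, we regard $W_n$ as a subspace of $W_{n+1}$ and $\Gamma_n$ as a subgroup of $\Gamma_{n+1}$. The two actions of $\Gamma_n$ on $W_n$ agree. We also obtain $\kappa_n\in\Emb(V_n,W_{n+1})$ and $t_n\in\Gamma_{n+1}$ such that, for all $i$,
\begin{enumerate}[(a)]
\item $\|\kappa_nj_nw-w\|_i\le2^{-n}\|w\|_i$ for $w\in W_n$;
\item $\|t_n\kappa_na-\kappa_ng_na\|_i\le2^{-n}\|a\|_i$ for $a\in A_n$.
\end{enumerate}
By the extension property we can choose $j_{n+1}\in\Emb(W_{n+1},E)$ so that
\begin{enumerate}
\item[(c)] $\|j_{n+1}\kappa_nv-v\|_i\le2^{-n}\|v\|_i$ for $v\in V_n$ and $i\le n$.
\end{enumerate}

By (a) and (c), $\|j_{n+1}w-j_nw\|_i\le2^{1-n}\|w\|_i$ for $w\in W_n$ and $i\le n$. Hence the maps $j_n$ converge pointwise to an embedding $j:\bigcup_nW_n\to E$, and $\|jw-j_nw\|_i\le2^{2-n}\|w\|_i$ for such $w$ and $i$. We identify $\bigcup_nW_n$ with its image under $j$. The last estimate, at stage $n+1$, combines with (c) to give
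\begin{equation}\label{close}
\|\kappa_nv-v\|_i\le3\cdot2^{-n}\|v\|_i\qquad(v\in V_n,\ i\le n).
\end{equation}
So $\bigcup_nW_n$ is dense in $E$, and the action of $\bigcup_n\Gamma_n$ extends to an action on $E$ by multi-isometries. Let $K_n$ be the image of $\Gamma_n$ in $\Iso(E)$. Two claims remain.

\begin{claim}
$\bigcup_nK_n$ is dense in $\Iso(E)$.
\end{claim}
\begin{proof}[Proof of Claim]
For $a\in A_n$ and $i\le n$, (b) and \eqref{close} yield
\[
\|t_na-g_na\|_i\le\|a-\kappa_na\|_i+\|t_n\kappa_na-\kappa_ng_na\|_i+\|\kappa_ng_na-g_na\|_i\le7\cdot2^{-n}\|a\|_i.
\]
Thus every $g$ in our list is the limit of the $t_n$ along the infinite set $\{n:g_n=g\}$.
\end{proof}

\begin{claim}
The Haar measures of the $K_n$ concentrate.
\end{claim}
\begin{proof}[Proof of Claim]
Let $O$ be a neighbourhood of the identity. There are $l$ and $\delta>0$ such that $O$ contains every $g$ satisfying $\|gw-w\|_i\le2\delta\|w\|_i$ for all $w\in W_l$ and all $i$. Let $n>l$. Then $\Gamma_n$ has the form $Q^n$, and $W_l$ lies in the diagonal of $W_n=\ell_1^n(W')$. So every element of $Q^n$ with at most $\delta n$ non-trivial coordinates is mapped into $O$.

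Let $B\subseteq Q^n$ be the preimage of a set $B_n\subseteq K_n$. If $\gamma\in B_\delta$, then $\gamma\beta^{-1}$ has at most $\delta n$ non-trivial coordinates for some $\beta\in B$. Therefore $B_\delta$ is mapped into $OB_n$. The uniform measure on $Q^n$ projects to $\mu_n$, so \eqref{hamming} gives
\[
\mu_n(K_n\cap OB_n)\ge1-e^{-\delta^2n}/\mu_n(B_n).\qedhere
\]
\end{proof}
The two claims prove the theorem.
\end{proof}

Glasner, Tsirelson and Weiss \cite{GTW} proved that if a Polish L\'evy group acts in a Borel way on a standard Borel space, then every invariant probability measure is carried by the set of fixed points. Together with Example \ref{examples}, this gives:

\begin{cor}
The groups $\Iso(\GG)$, $\Iso(\GG^\omega,(\|\cdot\|_n)_{n<\omega})$ and $\Iso(\GG^\omega,(\|\cdot\|'_n)_{n<\omega})$ are L\'evy and contain dense locally finite subgroups. In any Borel action of one of them on a standard Borel space, almost every point is fixed with respect to every invariant probability measure.
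\end{cor}

\section{The approximate Ramsey property}

Let $X,Y,Z\in\K$. A subset of $\Emb(X,Z)$ is \emph{$\eps$-monochromatic} for a colouring of $\Emb(X,Z)$ if there is one colour such that each element of the subset is within distance $\eps$ of an embedding of that colour. We write
\[
Z\to_\eps(Y)^X_r
\]
if for every colouring with $r$ colours there is $\rho\in\Emb(Y,Z)$ such that $\rho\circ\Emb(X,Y)$ is $\eps$-monochromatic. Distances are measured by the norm $\|T\|$ of Section 2, so the error is controlled in all seminorms at once, also when $\lambda=\omega$.

\begin{thm}\label{upper}
There is an absolute constant $C$ with the following property. Let $X,Y\in\K$ have dimensions $1\le d\le m$, let $r\ge2$ and let $0<\eps\le1/2$. Then there is $Z\in\K$ such that $Z\to_\eps(Y)^X_r$ and
\[
\dim Z\le\min\big\{\lambda\,(1/\eps)^{Cm/\eps},\ (1/\eps)^{Cdm/\eps}\big\}\,\log r,
\]
where the first term is read as $\infty$ when $\lambda=\omega$.
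\end{thm}

We may assume $\Emb(X,Y)\ne\varnothing$. Fix an integer $k\ge2$. By comparing volumes, any subset of the unit ball of a normed space of dimension at most $n$ has a $1/k$-dense subset of size at most $(3k)^n$. In particular we can fix a $1/k$-dense set $F\subseteq\Emb(X,Y)$ with $|F|\le(3k)^{dm}$. Note that $|F|\ge2$, since $\|f-(-f)\|=2$ for every embedding $f$.

\begin{defi}
A finite non-empty family $(\rho_u)_{u\in U}$ in $\Emb(Y,W)$ is \emph{balanced} if for all $f,g\in\Emb(X,Y)$ there is a permutation $\pi$ of $U$ such that $\|\rho_uf-\rho_{\pi(u)}g\|\le4/k$ for every $u\in U$.
\end{defi}

Concentration turns a balanced family into a Ramsey statement.

\begin{lem}\label{amplify}
If $\Emb(Y,W)$ contains a balanced family and $N>k^2\log(r|F|)$, then $\ell_1^N(W)\to_{7/k}(Y)^X_r$.
\end{lem}

\begin{proof}
Put $Z=\ell_1^N(W)$. For $\bar u\in U^N$ define $\rho_{\bar u}\in\Emb(Y,Z)$ by $\rho_{\bar u}(y)=(\rho_{u_1}y,\dots,\rho_{u_N}y)$. If $\bar u$ and $\bar v$ differ in at most $N/k$ coordinates, then $\|\rho_{\bar u}-\rho_{\bar v}\|\le2/k$. Fix $g\in\Emb(X,Y)$. For $f\in F$, let $\pi_f$ be the permutation associated with $f$ and $g$, acting coordinatewise on $U^N$. It preserves $\mu$, and $\|\rho_{\bar u}f-\rho_{\pi_f\bar u}g\|\le4/k$.

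Given an $r$-colouring of $\Emb(X,Z)$, there is $B\subseteq U^N$ with $\mu(B)\ge1/r$ such that all $\rho_{\bar v}g$ with $\bar v\in B$ have the same colour. By \eqref{hamming}, $1-\mu(B_{1/k})\le re^{-N/k^2}<1/|F|$. So there is $\bar u$ with $\pi_f\bar u\in B_{1/k}$ for every $f\in F$. Given $f'\in\Emb(X,Y)$, choose $f\in F$ within $1/k$ of $f'$, and choose $\bar v\in B$ differing from $\pi_f\bar u$ in at most $N/k$ coordinates. Then $\|\rho_{\bar u}f'-\rho_{\bar v}g\|\le1/k+4/k+2/k$.
\end{proof}

We give two constructions of balanced families. The first is insensitive to the number of seminorms.

\begin{lem}\label{girth}
There is $W\in\K$ with $\dim W\le8m(3k)^{2kdm}$ such that $\Emb(Y,W)$ contains a balanced family.
\end{lem}

\begin{proof}
Let $\Delta=|F|$. By the theorem of Erd\H{o}s and Sachs \cite{ES}, there is a $\Delta$-regular graph of girth at least $2k+2$ with at most $4\sum_{t=1}^{2k}(\Delta-1)^t\le4\Delta^{2k}$ vertices. Its bipartite double cover is $\Delta$-regular, has girth at least $2k+2$, and has sides $U$ and $U'$ of size at most $4\Delta^{2k}$. By K\"onig's theorem, its edges split into $\Delta$ perfect matchings. We index them by $F$ and view them as bijections $\beta_f:U\to U'$.

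Place $Y$ at each vertex of $U$, and $X$ at each vertex of $U'$. Let the edge from $u$ to $\beta_f(u)$ carry $X$, with the embeddings $f$ and $\mathrm{id}_X$. Let $W$ be the $k$-gluing, so that $\dim W\le8m\Delta^{2k}$. Lemma \ref{glue} provides embeddings $\rho_u:Y\to W$ and $\xi_{u'}:X\to W$, and $\|\rho_uf-\xi_{\beta_f(u)}\|\le1/k$ by \eqref{constraints}. For $f,g\in F$, the permutation $\beta_g^{-1}\beta_f$ therefore works with error $2/k$. Approximating arbitrary $f$ and $g$ by members of $F$ adds at most $2/k$.
\end{proof}

The second construction removes $d$ from the exponent. It uses a list of functionals on $Y$ in which shorter functionals are repeated much more often than longer ones.

\begin{lem}\label{lists}
If $\lambda$ is finite, there is $W\in\K$ with $\dim W\le4\lambda m(3k)^{2m(k+1)}$ such that $\Emb(Y,W)$ contains a balanced family.
\end{lem}

\begin{proof}
First fix $i$, and write $p$ and $q$ for the $i$th seminorms of $X$ and $Y$. Let $p^*$ and $q^*$ be the dual norms, and put $B=\{\varphi\in Y^*:|\varphi|\le q\}$. Let $M=(3k)^m$, and let $D\subseteq B$ be $1/k$-dense for $q^*$, with $|D|\le M$. Define
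\[
J_h=D\times\{h\}\times\{1,\dots,M^h\}\quad(0\le h\le k),\qquad J=J_0\cup\dots\cup J_k.
\]
For $j=(\varphi,h,a)\in J$ put $\varphi_j=(1-h/k)\varphi$. Note that $|J_h|\le M^{h+1}$ and $|J|\le2M^{k+1}$.

\begin{claim}
For all $f,g\in\Emb(X,Y)$ there is $\tau\in\Sym(J)$ with $p^*(\varphi_jf-\varphi_{\tau(j)}g)\le2/k$ for every $j\in J$.
\end{claim}
\begin{proof}[Proof of Claim]
Take a left and a right copy of $J$, and join $j$ on the left to $j'$ on the right when $p^*(\varphi_jf-\varphi_{j'}g)\le2/k$. Let $j=(\varphi,h,a)$ with $h<k$. By the Hahn--Banach theorem there is $\varphi'\in B$ with $\varphi'g=\varphi f$. Pick $\varphi''\in D$ within $1/k$ of $\varphi'$. Then $j$ is joined to all $M^{h+1}$ vertices of the form $(\varphi'',h+1,a')$. Since $|J_h|\le M^{h+1}$, we can greedily match $J_h$ on the left into $J_{h+1}$ on the right. So there is a matching that covers $J\setminus J_k$ on the left. By symmetry, there is another that covers $J\setminus J_k$ on the right.

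We verify Hall's condition. Let $S$ be a set of left vertices and $S'$ its set of neighbours. If $S\cap J_k=\varnothing$, the first matching gives $|S'|\ge|S|$. Otherwise $S'\supseteq J_k$, because $\varphi_j=0$ for $j\in J_k$. The second matching then sends $J\setminus S'$ injectively into $J\setminus S$, and again $|S'|\ge|S|$.
\end{proof}

Let $B_j=\{\varphi\in B:q^*(\varphi-\varphi_j)\le1/k\}$. Give $Y^J$ the seminorm
\[
\tilde q\big((y_j)_j\big)=\sup\Big\{\Big|\sum_{j\in J}\psi_j(y_j)\Big|:\psi_j\in B_j\text{ for all }j\Big\},
\]
and let $\iota_j:Y\to Y^J$ be the coordinate inclusions. The sets $B_j$ are contained in $B$ and cover it, so $\max_j\tilde q(\iota_jy)=q(y)$. For $f$, $g$ and $\tau$ as in the claim, and $x\in X$, we have
\[
\tilde q(\iota_jfx-\iota_{\tau(j)}gx)\le|\varphi_j(fx)-\varphi_{\tau(j)}(gx)|+\tfrac2kp(x)\le\tfrac4kp(x).
\]
Let $W_i$ be the $\ell_\infty$-sum of $|J|$ copies of $(Y^J,\tilde q)$, and let $U_i=\Sym(J)$. For $\sigma\in U_i$ put $\rho^i_\sigma(y)=(\iota_{\sigma(j)}y)_{j\in J}$. Then $\dim W_i=m|J|^2$, and
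\[
\|\rho^i_\sigma y\|_{W_i}=\|y\|_i,\qquad\|\rho^i_\sigma fx-\rho^i_{\tau\sigma}gx\|_{W_i}\le\tfrac4k\|x\|_i.
\]

Now let $i$ vary. As in \cite[Proposition 4.7]{KL}, equip $\prod_iW_i$ with the seminorms $\|w\|_i=\|w_i\|_{W_i}$ if $\K=\M_\lambda$, and $\|w\|_i=\max_{l\le i}\|w_l\|_{W_l}$ if $\K=\G_\lambda$. Let $W$ be the separated quotient. For $u=(\sigma_i)_i\in\prod_iU_i$ put $\rho_u(y)=(\rho^i_{\sigma_i}y)_i$. The last display shows that these maps are embeddings and form a balanced family. In the graded case this uses that the seminorms of $X$ and $Y$ increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $k=\lceil7/\eps\rceil$, so that $k\le8/\eps$ and $3k\le\eps^{-6}$. Lemma \ref{amplify} applies with some $N\le k^2(\log r+dm\log 3k)+1$. Let $Z=\ell_1^N(W)$, with $W$ from Lemma \ref{girth} or Lemma \ref{lists}. Then $\dim Z=N\dim W$ satisfies the stated bound.
\end{proof}

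We next show that exponential growth in $m/\eps$ and the factor $\log r$ are both necessary, and simultaneously so. We need the following theorem of Pisier on regular $M$-ellipsoids (\cite{Pisier}; see also \cite[Chapter 7]{PisierBook}).

\begin{enumerate}
\item[(P)] There is an absolute constant $c_0$ such that every $n$-dimensional normed space $Z$ has a Euclidean norm $|\cdot|$ with the following property. For every $t\ge1$, each of the unit balls $B_Z$ and $B_{Z^*}$ can be covered by at most $e^{c_0n/t}$ Euclidean balls of radius $t$. Here $Z^*$ carries the dual Euclidean norm, also denoted $|\cdot|$.
\end{enumerate}

\begin{thm}\label{lower}
There are absolute constants $c,\eps_0>0$ with the following property. For every $m\ge100$ there are $X,Y\in\K$ with $\dim Y\le m$ such that, for all $r\ge2$, $0<\eps\le\eps_0$ and $Z\in\K$,
\[
Z\to_\eps(Y)^X_r\quad\text{implies}\quad\dim Z\ge e^{cm/\eps}\log r.
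\]
\end{thm}

The proof compares the norm of $Z$ with $|\cdot|$ over a range of scales. The colouring confines the transition between the two norms to a range governed by $\dim Z/\log r$. On the other hand, a Hadamard pattern built into $Y$ forces this transition to be slow.

\begin{proof}
It is enough to treat normed spaces. Indeed, normed spaces $X$ and $Y$ become members of $\K$ if we repeat their norms. If $Z\to_\eps(Y)^X_r$ in $\K$, then pulling back colourings shows that the same relation holds for the normed space $Z/\ker\|\cdot\|_0$.

\medskip\noindent\emph{The spaces.}
Let $s=\lfloor m/100\rfloor$ and $q=4^s$. On $\R^{24s}$ use the inner product $\langle x,y\rangle=\frac1{24s}\sum_lx_ly_l$. There is a subgroup $H$ of $\{\pm1\}^{24s}$, isomorphic to $\mathbb F_2^s\times\mathbb F_2^s$, such that
\[
|\langle\psi,\psi'\rangle|\le\tfrac12\qquad\text{for distinct }\psi,\psi'\in H.
\]
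To see this, take the image of a homomorphism whose coordinates are independent uniformly random characters. By Hoeffding's inequality, the probability that some non-zero element has an image with mean exceeding $1/2$ in absolute value is at most $4^s\cdot2e^{-3s}<1$.

Define $h:H\to\{\pm1\}$ by $h(a,b)=(-1)^{a\cdot b}$. Writing $\EE$ for averages over $H$, we have
\begin{equation}\label{orth}
\EE_g\,h(g\psi)h(g\psi')=0\qquad\text{for }\psi\ne\psi',
\end{equation}
since the function being averaged is, up to sign, a non-trivial character. Let $X_0$ be the linear span of $H$. Let $Y_0=X_0\oplus\R v$, with the norm
\[
\|x+\tau v\|=\max\Big\{|\tau|,\ \max_{\psi\in H}|\langle\psi,x\rangle+\tau h(\psi)|\Big\}.
\]
Each $g\in H$ acts on $X_0$ by coordinatewise multiplication, and this action is isometric. The vectors $v$ and $\psi\in H$ have norm one. So does $w_\psi:=(4\psi-h(\psi)v)/3$: the expression inside the inner maximum equals $1$ at $\psi$, and is at most $(2+1)/3$ elsewhere. Thus we have a relation between unit vectors,
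\begin{equation}\label{relation}
4\psi=3w_\psi+h(\psi)v.
\end{equation}
Define the $\ell_\infty$-sums
\[
X=X_0\oplus X_0\oplus\R e_1\oplus\R e_2,\qquad Y=Y_0\oplus Y_0\oplus Y_0\oplus Y_0,
\]
where $\|e_1\|=\|e_2\|=1$. Then $\dim Y\le4(24s+1)\le m$. Any isometric embeddings of the four summands of $X$ into four different summands of $Y$ combine to an element of $\Emb(X,Y)$.

\medskip\noindent\emph{The colouring.}
Let $\eps\le1/150$, and suppose that $Z\to_\eps(Y)^X_r$ with $\dim Z=n$. Take $|\cdot|$ from (P), and put
\[
t=1+\frac{4c_0n}{\log r},\qquad K=\Big\lfloor\frac1{150\eps}\Big\rfloor.
\]
We will show that $q^K<16t^4$. Assume instead that $q^K\ge16t^4$. For $\theta>0$ define
\[
N_\theta(z)=\max\{\varphi(z)-\theta|\varphi|^2:\varphi\in B_{Z^*}\}.
\]
Set $\theta_l=q^l/(8t^2)$ for $0\le l\le K$, so that $\theta_K\ge2t^2$, and let $\Phi=\frac1K\sum_{l<K}N_{\theta_l}$. All of these functions are $1$-Lipschitz for the norm of $Z$.

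Call $\sigma\in\Emb(Y_0,Z)$ \emph{flat} if $\Phi\circ\sigma$ has oscillation at most $8\eps$ on the unit sphere of $Y_0$ and
\[
N_{\theta_0}(\sigma v)-N_{\theta_K}(\sigma v)\ge\tfrac12.
\]
For $\eta\in\Emb(X_0,Z)$, let $D(\eta)$ be the minimum of $1$ and the distance from $\eta$ to the set $\{\sigma\rest X_0:\sigma\text{ flat}\}$. For $\xi\in\Emb(X,Z)$, with restrictions $\xi_1$ and $\xi_2$ to the two copies of $X_0$, put
\[
\Theta_1(\xi)=D(\xi_1)-D(\xi_2),\qquad\Theta_2(\xi)=\Phi(\xi e_1)-\Phi(\xi e_2).
\]
The sum $\Theta_1+\Theta_2$ is $4$-Lipschitz.

Cover $B_Z$ and $B_{Z^*}$ by Euclidean balls of radius $t$ as in (P). The colour of $\xi$ consists of three items:
\begin{enumerate}[(1)]
\item a ball of the first cover that contains $\xi e_1$;
\item a ball of the second cover that contains some $\varphi\in B_{Z^*}$ with $\varphi(\xi e_1)=1$;
\item whether or not $\Theta_1(\xi)+\Theta_2(\xi)\ge0$.
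\end{enumerate}
The number of pairs of balls is at most $e^{2c_0n/t}<\sqrt r\le\lfloor r/2\rfloor+1$. Hence there are at most $r$ colours. Let $\rho\circ\Emb(X,Y)$ be $\eps$-monochromatic, and let $\rho_1,\dots,\rho_4$ be the restrictions of $\rho$ to the summands of $Y$. Write $\zeta=\rho_1\rest X_0$.

\begin{claim}\label{flat}
For every $g\in H$ there is a flat $\sigma_g$ such that $\|\sigma_g\rest X_0-\zeta\circ g\|\le5\eps$.
\end{claim}
\begin{proof}[Proof of Claim]
By item (3), the function $\Theta_1+\Theta_2$ is either at least $-4\eps$ throughout $\rho\circ\Emb(X,Y)$, or at most $4\eps$ throughout this set. Interchanging the two copies of $X_0$ changes the sign of $\Theta_1$ alone. Interchanging $e_1$ and $e_2$ changes the sign of $\Theta_2$ alone. Consequently
\begin{equation}\label{theta}
|\Theta_1(\rho f)|+|\Theta_2(\rho f)|\le4\eps\qquad\text{for all }f\in\Emb(X,Y).
\end{equation}

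We check that $\rho_2$ is flat. By \eqref{theta}, $|\Phi(\rho_2y)-\Phi(\rho_1v)|\le4\eps$ for every unit vector $y\in Y_0$, which gives the oscillation bound. Next, apply items (1) and (2) to embeddings that send $e_1$ to $\pm v$ in the second summand. We obtain $z_\pm\in B_Z$ and $\varphi_\pm\in B_{Z^*}$ with
\[
\|z_\pm\mp\rho_2v\|\le\eps,\qquad\varphi_\pm(z_\pm)=1,\qquad|z_+-z_-|\le2t,\qquad|\varphi_+-\varphi_-|\le2t.
\]
The functional $\varphi=(\varphi_+-\varphi_-)/2$ lies in $B_{Z^*}$ and satisfies $|\varphi|\le t$ and $\varphi(\rho_2v)\ge1-\eps$. So
\[
N_{\theta_0}(\rho_2v)\ge1-\eps-\theta_0t^2=\tfrac78-\eps.
\]
The vector $z=(z_+-z_-)/2$ satisfies $|z|\le t$ and $\|z-\rho_2v\|\le\eps$. So
\[
N_{\theta_K}(\rho_2v)\le\eps+\max_{a\ge0}(ta-\theta_Ka^2)=\eps+\frac{t^2}{4\theta_K}\le\eps+\tfrac18.
\]
Thus $\rho_2$ is flat, and $D(\rho_2\rest X_0)=0$.

Finally, send the first copy of $X_0$ into the first summand of $Y$ by $g$, and the second copy into the second summand by inclusion. Then \eqref{theta} gives $D(\zeta\circ g)\le4\eps<1$, as required.
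\end{proof}

\begin{claim}\label{step}
For every $\theta>0$,
\[
4\,\EE_\psi N_\theta(\zeta\psi)\le3\,\EE_{g,\psi}N_\theta(\sigma_gw_{g\psi})+\EE_gN_{q\theta}(\sigma_gv)+20\eps.
\]
\end{claim}
\begin{proof}[Proof of Claim]
For each $\psi\in H$, let $\varphi_\psi\in B_{Z^*}$ attain the maximum in $N_\theta(\zeta\psi)$. Since $g^2=1$, Claim \ref{flat} gives $\|\sigma_g(g\psi)-\zeta\psi\|\le5\eps$. Apply $\varphi_\psi\circ\sigma_g$ to the relation \eqref{relation} for $g\psi$, and subtract $4\theta|\varphi_\psi|^2$. This yields
\[
4N_\theta(\zeta\psi)\le3N_\theta(\sigma_gw_{g\psi})+\big[h(g\psi)\varphi_\psi(\sigma_gv)-\theta|\varphi_\psi|^2\big]+20\eps.
\]
Put $\bar\varphi_g=\EE_\psi h(g\psi)\varphi_\psi\in B_{Z^*}$. By \eqref{orth}, $\EE_\psi|\varphi_\psi|^2=q\,\EE_g|\bar\varphi_g|^2$. So the average of the bracket over $g$ and $\psi$ is
\[
\EE_g\big[\bar\varphi_g(\sigma_gv)-q\theta|\bar\varphi_g|^2\big]\le\EE_gN_{q\theta}(\sigma_gv).\qedhere
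\]
\end{proof}

Average Claim \ref{step} over $\theta=\theta_0,\dots,\theta_{K-1}$. We have $\frac1K\sum_{l<K}N_{q\theta_l}=\Phi-\frac1K(N_{\theta_0}-N_{\theta_K})$, and each $\sigma_g$ is flat. Therefore
\[
4\,\EE_\psi\Phi(\zeta\psi)\le3\,\EE_{g,\psi}\Phi(\sigma_gw_{g\psi})+\EE_g\Phi(\sigma_gv)-\frac1{2K}+20\eps.
\]
By flatness again, both $\Phi(\sigma_gw_{g\psi})$ and $\Phi(\sigma_gv)$ are at most $\Phi(\sigma_g(g\psi))+8\eps\le\Phi(\zeta\psi)+13\eps$. It follows that $1/(2K)\le72\eps$, which contradicts $K\le1/(150\eps)$.

Hence $q^K<16t^4$. In other words $t>2^{sK/2-1}$, and so
\[
n>\frac{2^{sK/2-1}-1}{4c_0}\,\log r.
\]
If $\eps_0$ is small enough, then $K$ is so large that the fraction is at least $2^{sK/4}$. Since $s\ge m/200$ and $K\ge1/(300\eps)$, the theorem follows.
\end{proof}

Let $R_\K(m,r,\eps)$ be the least $n$ such that, for all $X,Y\in\K$ with $\dim Y\le m$, some $Z\in\K$ of dimension at most $n$ satisfies $Z\to_\eps(Y)^X_r$. Theorems \ref{upper} and \ref{lower} combine as follows.

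\begin{cor}\label{numbers}
Let $\K$ be $\M_\lambda$ or $\G_\lambda$. For $m\ge100$, $r\ge2$ and $0<\eps\le\eps_0$,
\[
e^{cm/\eps}\le\frac{R_\K(m,r,\eps)}{\log r}\le\min\big\{\lambda\,(1/\eps)^{Cm/\eps},\ (1/\eps)^{Cm^2/\eps}\big\}.
\]
In particular, for fixed finite $\lambda$ and fixed $\eps\le\eps_0$, we have $R_\K(m,r,\eps)=e^{\Theta(m)}\log r$, uniformly in $r\ge2$.
\end{cor}

\section{Concluding remarks}

For normed spaces, Corollary \ref{numbers} determines the logarithm of $R_\K(m,r,\eps)/\log r$ up to a factor of order $\log(1/\eps)$. We have not been able to remove this factor. It enters in Lemma \ref{lists}, where each of about $1/\eps$ levels pays for an $\eps$-net of the dual ball. Each step of the lower bound, by contrast, uses only a set of vectors at constant distance from one another.

\begin{prob}
Is $R_{\M_1}(m,r,\eps)\le e^{Cm/\eps}\log r$ for some absolute constant $C$?
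\end{prob}

For fixed $\eps$, the growth $e^{\Theta(m)}\log r$ persists as long as the number of seminorms is at most exponential in $m$. For infinitely many seminorms we have an upper bound of this form only when $\dim X$ is bounded. In general our bounds leave the range between $e^{cm}$ and $e^{Cm^2}$.

\begin{prob}
For fixed $r$ and small fixed $\eps$, do $R_{\M_\omega}(m,r,\eps)$ and $R_{\G_\omega}(m,r,\eps)$ grow only exponentially in $m$?
\end{prob}

\end{document}
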